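\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\1}{\mathds 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\lv}{\Lambda_\vep}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\EM}{\gamma_{\mathsf{EM}}}
\newcommand{\s}{\mathfrak s}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\title{\bf The critical 2D delta-Bose gas from two moments\\ of a Brownian additive functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
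We give a short proof of Chen's theorem that the mollified semigroups of the two-particle delta-Bose gas in the plane, with coupling constant in the critical window, converge pointwise on bounded Borel functions. The proof computes the first two moments of a Brownian additive functional at an exponential time. By positivity, their ratio traps the whole exponential series between two geometric series. No a-priori bound, excursion theory, spectral theory or equicontinuity estimate is needed. As an application, we obtain a short proof of the corresponding theorem for $N\geq 3$ particles.

\medskip
\noindent\emph{Keywords}: Delta-Bose gas; point interactions; additive functionals; Kac's moment formula; planar Brownian motion; stochastic heat equation.

\smallskip
\noindent\emph{Mathematics Subject Classification (2020)}: 60J55, 60J65, 60H30
\end{abstract}

\tableofcontents

\section{Introduction}
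This paper concerns two quantum particles in the plane that attract each other only on contact. Their relative motion has the formal Hamiltonian $-\Delta-\Lambda\delta$. Since planar Brownian motion does not hit points, the associated semigroup has to be constructed by smoothing the delta function while sending $\Lambda$ to zero at a precise rate. Our aim is an elementary proof that this approximation converges pointwise on the space $\B_b(\R^2)$ of bounded Borel functions.

We first specify the approximation and its limit. Let $\phi$ be a continuous, compactly supported probability density on $\R^2$, let $\lambda\in\R$, and put
\begin{equation}\label{def:lv}
\phi_\vep(x)=\vep^{-2}\phi(\vep^{-1}x),\qquad
\lv=\frac{2\pi}{\log\vep^{-1}}+\frac{2\pi\lambda}{(\log\vep^{-1})^2}.
\end{equation}
Write $P_t(x)=(2\pi t)^{-1}\e^{-|x|^2/(2t)}$ and $P_tf=P_t*f$, with $P_0f=f$. Let $X$ be $\sqrt2$ times a standard planar Brownian motion, so that $X$ has transition density $P_{2t}$ and Green function $G_q(x)=\int_0^\infty\e^{-qt}P_{2t}(x)\,\d t$. The Feynman--Kac semigroup of $-\Delta-\lv\phi_\vep$ is
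\begin{equation}\label{def:FK}
P^\beta_{\vep;t}f(x)\defeq\E_x\big[\e^{A_\vep(t)}f(X_t)\big],\qquad
A_\vep(t)\defeq\lv\int_0^t\phi_\vep(X_r)\,\d r.
\end{equation}
The limit depends on $(\phi,\lambda)$ through one number $\beta>0$, given in terms of Euler's constant $\EM$ by
\begin{equation}\label{def:beta}
\frac{\log\beta}{2}=\log2+\lambda-\EM-\iint\log|y-z|\,\phi(y)\phi(z)\,\d y\,\d z.
\end{equation}
For $x\neq0$, set
\begin{gather}
\s^\beta(\tau)\defeq4\pi\int_0^\infty\frac{\beta^u\tau^{u-1}}{\Gamma(u)}\,\d u,\qquad
h(s,x)\defeq\int_0^sP_{2(s-\tau)}(x)\,\s^\beta(\tau)\,\d\tau,\notag\\
P^\beta_tf(x)\defeq P_{2t}f(x)+\int_0^th(s,x)\,P_{2(t-s)}f(0)\,\d s.\label{def:limit}
\end{gather}
For $q>\beta$, the Laplace transform of $\s^\beta$ is $4\pi\int_0^\infty(\beta/q)^u\,\d u=4\pi/\log(q/\beta)$, and so
\begin{equation}\label{Lap:h}
\int_0^\infty\e^{-qs}h(s,x)\,\d s=\frac{4\pi}{\log(q/\beta)}\,G_q(x).
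\end{equation}
Thus $P^\beta_t$ has the resolvent kernel $G_q(x-z)+\frac{4\pi}{\log(q/\beta)}G_q(x)G_q(z)$. It is the point interaction semigroup of \cite{ABD,AGHH}, in its version that is continuous in $t>0$.

Convergence of the resolvents on $L_2(\R^2)$ is due to Albeverio, Gesztesy, H\o egh-Krohn and Holden \cite[Chapter~I.5]{AGHH}. Bertini and Cancrini \cite{BC} applied it to the second moment of the two-dimensional stochastic heat equation, and higher moments were treated in \cite{CSZ,GQT}. The pointwise statement is the main theorem of Chen \cite{C:Mix}; see also \cite{C:DBG}.

\begin{thm}[Main result]\label{thm:main1}
Let $f\in\B_b(\R^2)$, $t\geq0$ and $x\neq0$. Then $P^\beta_{\vep;t}f(x)$ tends to $P^\beta_tf(x)$ as $\vep\to0$.
\end{thm}

The proof in \cite{C:Mix} reduces the problem to a radial potential and then uses the excursion theory of the Bessel process. The closest work to ours is Chen's later and much shorter derivation of the limit of the Laplace transforms in time \cite[Section~4.4]{C:Add}, which is summarized in \cite[Section~2.1]{C:SHE}. It takes a-priori bounds from a convolution-type Gr\"onwall inequality in \cite{C:DBG}, and uses them to close an asymptotic recursion for the resolvent at points $\vep y$, for large $q$. Passing from Laplace transforms to a fixed time is a further step, done in \cite{C:Mix} by monotonicity for $f=\1$ and by equicontinuity for general $f$.

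We keep from these papers the Laplace transform, the starting points $\vep y$, and the logarithmic expansion of $G_q$, and we make two changes. First, we neither bound the unknown resolvent in advance nor derive a recursion for it. It is a series $\sum_nK^n\1$ for a positive operator $K$, and a direct computation shows that $K^2\1/K\1$ is constant up to $o(\lv)$. Positivity passes this ratio on to all later terms, so the series can be summed. This gives finiteness and the exact limit together, for every $q>\beta$. Second, we take Laplace transforms of a positive measure that does not involve $f$. The theorem follows by integrating one bounded function against this measure.

The tools are classical. The series is Kac's moment formula \cite{Kac}. Controlling all its terms by $K\1$ is the method of Darling and Kac \cite{DK} and of Khas'minskii \cite{Kh}, and enclosing the growth rate of a positive operator between extreme ratios is due to Collatz \cite{Collatz}. That $K$ has rank one to leading order already underlies \cite{AGHH}. For discrete models, Drillick, Hou and Parekh \cite{DHP} describe the critical window by the principal eigenvalue of an analogous operator. Our observation is that the single ratio $K^2\1/K\1$ is already precise enough.

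As an application, Section~\ref{sec:N} reproves the $N$-particle theorem of \cite{C:Mix,C:DBG}. The limit is the diagram series of Gu, Quastel and Tsai \cite{GQT}. We dominate it by a power weight, an idea that comes from \cite[Lemma~5.4]{CSZ}; see \cite{LW} for a much finer weighted analysis of the dependence on $N$. The proof of Theorem~\ref{thm:main1} does not use that section. The textbook facts that we need are stated in Section~\ref{sec:tools}.

\medskip
\noindent{\bf Frequently used notation.} We fix a disc $D=\{|y|\leq M\}$ containing the support of $\phi$. Limits are taken along an arbitrary sequence $\vep\to0$, with $\vep$ so small that $\lv>0$. The symbol $\Rightarrow$ denotes weak convergence of finite measures. Constants such as $C(p)$ depend only on the displayed arguments and may change from line to line.

\section{Attractive interactions of two particles as a geometric series}\label{sec:two}
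This section proves Theorem~\ref{thm:main1}. We work with the measure $\mu_{\vep,x}$ on $[0,\infty)\times\R^2$ defined by
\begin{equation}\label{def:mu}
\int\Psi\,\d\mu_{\vep,x}\defeq\E_x\int_0^\infty\Psi(s,X_s)\,\d\e^{A_\vep(s)},\qquad\Psi\geq0.
\end{equation}
It is finite on bounded time intervals and is carried by $[0,\infty)\times\vep D$. For $q>0$, we also define an operator $K=K_{\vep,q}$ by
\begin{equation}\label{def:K}
Kg(x)\defeq\E_x\int_0^\infty\e^{-qs}g(X_s)\,\d A_\vep(s)
=\lv\int_DG_q(x-\vep z)\,g(\vep z)\,\phi(z)\,\d z.
\end{equation}
Note that $g_1\leq g_2$ on $\vep D$ implies $Kg_1\leq Kg_2$ everywhere.

\begin{prop}\label{prop:FK}
For $f\in\B_b(\R^2)$, $x\in\R^2$ and $t,q>0$, we have
\begin{gather}
P^\beta_{\vep;t}f(x)=P_{2t}f(x)+\int_{[0,t]\times\R^2}P_{2(t-s)}f(y)\,\mu_{\vep,x}(\d s,\d y),\label{eq:Duhamel}\\
\int\e^{-qs}\,\mu_{\vep,x}(\d s,\d y)=\sum_{n=1}^\infty K^n\1(x).\label{eq:Kac}
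\end{gather}
\end{prop}
\begin{proof}
For \eqref{eq:Duhamel}, insert $\e^{A_\vep(t)}=1+\int_0^t\d\e^{A_\vep(s)}$ in \eqref{def:FK} and use the Markov property at time $s$. Next, the exponential series gives, for Borel $\psi\geq0$,
\begin{equation}\label{eq:series}
\int_0^\infty\psi(s)\,\d\e^{A_\vep(s)}=\sum_{n=1}^\infty\int_{0<s_1<\cdots<s_n}\psi(s_n)\,\d A_\vep(s_1)\cdots\d A_\vep(s_n).
\end{equation}
For $\psi(s)=\e^{-qs}$, the Markov property at $s_{n-1},\dots,s_1$ shows that the $n$-th term has expectation $K^n\1(x)$. This is \eqref{eq:Kac}.
\end{proof}

\subsection{The first two moments}
Fix $q>\beta$ and write $\kappa=\log(q/\beta)/(4\pi)>0$.

\begin{lem}\label{lem:two}
Uniformly on $\vep D$,
\[
K\1=1+O(\lv)\qquad\text{and}\qquad K\1-K^2\1=\lv[\kappa+o(1)].
\]
\end{lem}
\begin{proof}
By \eqref{def:lv}, $\lv^{-1}=(\log\vep^{-1}-\lambda)/(2\pi)+o(1)$. Hence, by the expansion of $G_q$ at the origin (Lemma~\ref{lem:Green}), uniformly in $0<|w|\leq2M$,
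\begin{equation}\label{eq:kernel}
\lv G_q(\vep w)=1-\lv[\ell(w)+o(1)],\qquad
\ell(w)\defeq\frac1{2\pi}\Big(\log\frac{\sqrt q\,|w|}{2}+\EM-\lambda\Big).
\end{equation}
The function $|\ell|*\phi$ is bounded on $D$, because $\phi$ is bounded and $\ell$ is locally integrable. Moreover, \eqref{def:beta} says exactly that $\int(\ell*\phi)(z)\phi(z)\,\d z=\kappa$.

Inserting \eqref{eq:kernel} in \eqref{def:K}, we get, uniformly in $y\in D$,
\[
K\1(\vep y)=1-\lv[(\ell*\phi)(y)+o(1)].
\]
Applying $K$ to $\1-K\1$ then gives, again uniformly in $y\in D$,
\begin{align*}
(K\1-K^2\1)(\vep y)
&=\lv\int_D\big\{1-\lv[\ell(y-z)+o(1)]\big\}\big\{(\ell*\phi)(z)+o(1)\big\}\phi(z)\,\d z\\
&=\lv[\kappa+o(1)].\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:sum}
Uniformly on $\vep D$, we have $\lv\sum_{n=0}^\infty K^n\1\to1/\kappa$.
\end{prop}
\begin{proof}
Let $0<\delta<\kappa$ and $r_\pm=1-\lv(\kappa\mp\delta)$. For small $\vep$, we have $r_\pm\in(0,1)$, and Lemma~\ref{lem:two} gives
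\[
r_-K\1\leq K^2\1\leq r_+K\1\quad\text{on }\vep D.
\]
Applying $K$ repeatedly yields $r_-^nK\1\leq K^{n+1}\1\leq r_+^nK\1$ on $\vep D$ for all $n\geq0$. We sum over $n$ to obtain
\[
\frac{K\1}{\kappa+\delta}\leq\lv\sum_{n=1}^\infty K^n\1\leq\frac{K\1}{\kappa-\delta}\quad\text{on }\vep D.
\]
Since $K\1\to1$ uniformly on $\vep D$, $\lv\to0$, and $\delta$ is arbitrary, the result follows.
\end{proof}

\subsection{Convergence at fixed times}
We allow the starting point to vary with $\vep$, which will be convenient in Section~\ref{sec:N}.

\begin{prop}\label{prop:weak}
If $x_\vep\to x\neq0$ and $T>0$, then
\[
\mu_{\vep,x_\vep}(\d s,\d y)\Rightarrow h(s,x)\,\d s\,\delta_0(\d y)\quad\text{on }[0,T]\times\R^2.
\]
\end{prop}
\begin{proof}
For every $q>\beta$, it follows from \eqref{def:K}, \eqref{eq:Kac}, Proposition~\ref{prop:sum} and the continuity of $G_q$ at $x$ that
\[
\int\e^{-qs}\,\mu_{\vep,x_\vep}(\d s,\d y)
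=\int_DG_q(x_\vep-\vep z)\Big(\lv\sum_{n=0}^\infty K^n\1(\vep z)\Big)\phi(z)\,\d z
\longrightarrow\frac{G_q(x)}{\kappa}.
\]
By \eqref{Lap:h}, the limit is the Laplace transform of $h(s,x)\,\d s$, a measure without atoms. So the time marginals converge weakly on $[0,T]$, by the continuity theorem for Laplace transforms (Theorem~\ref{thm:Feller}, with $a=\beta+1$). The space variable is confined to $\vep D$, which shrinks to the origin.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main1}]
For $t=0$, both sides equal $f(x)$. For $t>0$, the function $(s,y)\mapsto P_{2(t-s)}f(y)$ is bounded on $[0,t]\times\R^2$. It is continuous off $\{s=t\}$, which is a null set for the limit in Proposition~\ref{prop:weak}. By the portmanteau theorem, the right-hand side of \eqref{eq:Duhamel} converges to that of \eqref{def:limit}.
\end{proof}

\section{Application to several particles}\label{sec:N}
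Fix $N\geq3$, and let $\mathscr I_N$ be the set of pairs $\bi=(i',i)$ with $1\leq i<i'\leq N$. For $x=(x^1,\dots,x^N)\in(\R^2)^N$, put $x^\bi=x^{i'}-x^i$, and let $\pi_\bi x$ be obtained from $x$ by replacing both $x^{i'}$ and $x^i$ with their midpoint. If $B$ is a standard Brownian motion in $\R^{2N}$, then $B^\bi$ is a copy of $X$ and is independent of $\pi_\bi B$. The approximate semigroup is
\[
P^{\beta;N}_{\vep;t}f(x)\defeq\E_x\Big[\exp\Big\{\sum_{\bi\in\mathscr I_N}A^\bi_\vep(t)\Big\}f(B_t)\Big],\qquad
A^\bi_\vep(t)\defeq\lv\int_0^t\phi_\vep(B^\bi_r)\,\d r.
\]
By linearity, it suffices to consider Borel functions with $0\leq f\leq1$, and we do so throughout.

\subsection{Series expansions}
For $\vep>0$, define $\mu^\bi_{\vep,x}$ as in \eqref{def:mu}, with $(B,A^\bi_\vep)$ in place of $(X,A_\vep)$. For $\vep=0$, put
\[
\mu^\bi_{0,x}(\d s,\d z)\defeq h(s,x^\bi)\,\d s\;\P_x(\pi_\bi B_s\in\d z)\quad\text{if }x^\bi\neq0,
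\]
and $\mu^\bi_{0,x}=0$ otherwise. For $\vep\geq0$ and Borel $H\geq0$, let
\[
R^\bi_\vep H(t,x)\defeq\int_{[0,t)\times\R^{2N}}H(t-s,z)\,\mu^\bi_{\vep,x}(\d s,\d z).
\]
Finally, set $F(t,x)=\E_x[f(B_t)]$ and $F_\vep^{\bi_1,\dots,\bi_m}=R_\vep^{\bi_1}\cdots R_\vep^{\bi_m}F$. The notation $\bi_1\neq\cdots\neq\bi_m$ means that consecutive pairs differ.

\begin{prop}\label{prop:expansion}
For $\vep>0$,
\begin{equation}\label{eq:diagram}
P^{\beta;N}_{\vep;t}f(x)=F(t,x)+\sum_{m=1}^\infty\;\sum_{\bi_1\neq\cdots\neq\bi_m}F_\vep^{\bi_1,\dots,\bi_m}(t,x).
\end{equation}
\end{prop}
\begin{proof}
Let $L^\bi H(t,x)=\E_x\int_0^tH(t-s,B_s)\,\d A^\bi_\vep(s)$. Expand the exponential as in \eqref{eq:series} and use the Markov property. The left-hand side of \eqref{eq:diagram} becomes the sum of $L^{\bj_1}\cdots L^{\bj_n}F(t,x)$ over all $n\geq0$ and all $\bj_1,\dots,\bj_n\in\mathscr I_N$. In the same way, $R^\bi_\vep=\sum_{k\geq1}(L^\bi)^k$. All terms are nonnegative, so we may group the maximal runs of equal indices.
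\end{proof}

This regrouping is the one in \cite{GQT,ST}. We define $P^{\beta;N}_tf(x)$ as the right-hand side of \eqref{eq:diagram} with $\vep=0$. Since
\[
P_s(x^{i'}-y)P_s(x^i-y)=P_{2s}(x^\bi)\,P_{s/2}\big(\tfrac12(x^{i'}+x^i)-y\big),
\]
each $R^\bi_0$ lets the two particles meet and then move together for a duration weighted by $\s^\beta$. Thus $P^{\beta;N}_t$ is the diagram series of \cite{GQT}, as displayed in \cite[Section~2]{ST} with $\e^\theta=\beta$.

\subsection{Convergence of the series}

\begin{thm}\label{thm:main2}
Let $t>0$, and suppose that $x^1,\dots,x^N$ are distinct. Then $P^{\beta;N}_tf(x)$ is finite, and $P^{\beta;N}_{\vep;t}f(x)$ tends to it as $\vep\to0$.
\end{thm}

The first lemma below dominates the series, and the second identifies the limits of its terms.

\begin{lem}\label{lem:weight}
Let $0<p<2$ and $q>\max\{\beta,1\}$. For all sufficiently small $\vep>0$, simultaneously for all $\bi\neq\bj$ and all $x$ with $x^\bi\neq0$,
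\[
\int\e^{-qs}\big(1+|z^\bj|^{-p}\big)\,\mu^\bi_{\vep,x}(\d s,\d z)\leq\frac{C(p,\phi)}{\log(q/\beta)}\,|x^\bi|^{-p}.
\]
\end{lem}
\begin{proof}
Given the path of $B^\bi$, the vector $B^\bj_s$ is Gaussian with covariance $\frac32sI$ or $2sI$, according as the two pairs overlap or not. Its conditional density is therefore at most $1/s$. Splitting at $|B^\bj_s|=\sqrt s$ gives $\E_x[\,|B^\bj_s|^{-p}\mid B^\bi]\leq C(p)s^{-p/2}$. So it suffices to bound
\[
J=\int\e^{-qs}(1+s^{-p/2})\,\mu_{\vep,y}(\d s,\d y'),\qquad y=x^\bi.
\]
Expand $J$ by \eqref{eq:series}, bound $s_n^{-p/2}$ by $s_1^{-p/2}$, and use the Markov property at $s_1=r$. This gives
\begin{align*}
J&\leq\int_0^\infty\e^{-qr}(1+r^{-p/2})\int_DP_{2r}(y-\vep z)\Big(\lv\sum_{n=0}^\infty K^n\1(\vep z)\Big)\phi(z)\,\d z\,\d r\\
&\leq\frac4\kappa\int_D\phi(z)\int_0^\infty r^{-p/2}P_{2r}(y-\vep z)\,\d r\,\d z
=\frac{C(p)}{\kappa}\int_D\frac{\phi(z)}{|y-\vep z|^p}\,\d z,
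\end{align*}
where we used Proposition~\ref{prop:sum}, the inequality $\e^{-qr}\leq\min\{1,r^{-p/2}\}$, and scaling. If $|y|\geq2\vep M$, the last integral is at most $2^p|y|^{-p}$. Otherwise it is at most $\|\phi\|_\infty\vep^{-p}\int_{|w|\leq3M}|w|^{-p}\,\d w\leq C(p,\phi)|y|^{-p}$.
\end{proof}

\begin{lem}\label{lem:weakN}
If $x_\vep\to x$, $x^\bi\neq0$ and $T>0$, then $\mu^\bi_{\vep,x_\vep}\Rightarrow\mu^\bi_{0,x}$ on $[0,T]\times\R^{2N}$.
\end{lem}
\begin{proof}
Let $\Psi$ be bounded and Lipschitz. The total masses are bounded by Proposition~\ref{prop:weak}, and $|B_s-\pi_\bi B_s|\leq\vep M$ whenever $\phi_\vep(B^\bi_s)\neq0$. By the independence of $B^\bi$ and $\pi_\bi B$,
\[
\int_{s\leq T}\Psi\,\d\mu^\bi_{\vep,x_\vep}
=\int_{s\leq T}\E_x[\Psi(s,\pi_\bi B_s)]\,\mu_{\vep,x^\bi_\vep}(\d s,\d y)+O(\vep+|x_\vep-x|).
\]
The integrand on the right is continuous in $s$, so Proposition~\ref{prop:weak} applies.
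\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
{\bf Step 1.} Choose $q>\max\{\beta,1\}$ so large that the constant $c=C(1,\phi)/\log(q/\beta)$ in Lemma~\ref{lem:weight} satisfies $c\,|\mathscr I_N|<1$. Since $F(t,x)\leq\e^{qt}$, induction on $m$ and that lemma with $p=1$ show that, for small $\vep>0$,
\begin{equation}\label{eq:dominate}
F_\vep^{\bi_1,\dots,\bi_m}(t,x)\leq c^m\,\frac{\e^{qt}}{|x^{\bi_1}|}
\end{equation}
for all $m\geq1$, $\bi_1\neq\cdots\neq\bi_m$, $t>0$ and $x$. There are at most $|\mathscr I_N|^m$ such sequences of length $m$. By dominated convergence in \eqref{eq:diagram}, it remains to prove that each term converges.

\medskip
\noindent{\bf Step 2.} We show by induction on $m$ that
\begin{equation}\label{eq:termwise}
F_\vep^{\bi_1,\dots,\bi_m}(t_\vep,x_\vep)\to F_0^{\bi_1,\dots,\bi_m}(t,x)
\quad\text{if }(t_\vep,x_\vep)\to(t,x),\ t>0,\ x^{\bi_1}\neq0.
\end{equation}
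For $m=0$ there is no condition on $x$, and \eqref{eq:termwise} is the continuity of $F$ for $t>0$. Let $m\geq1$, fix $T>t$, put $t_0=t$, and define on $[0,T]\times\R^{2N}$
\[
\Psi_\vep(s,z)=\1_{\{s<t_\vep\}}F_\vep^{\bi_2,\dots,\bi_m}(t_\vep-s,z),\qquad\vep\geq0.
\]
Then \eqref{eq:termwise} asserts that $\int\Psi_\vep\,\d\mu^{\bi_1}_{\vep,x_\vep}\to\int\Psi_0\,\d\mu^{\bi_1}_{0,x}$.

By the induction hypothesis, $\Psi_\vep(s_\vep,z_\vep)\to\Psi_0(s,z)$ whenever $(s_\vep,z_\vep)\to(s,z)$, unless $s=t$, or $m\geq2$ and $z^{\bi_2}=0$. These exceptions form a $\mu^{\bi_1}_{0,x}$-null set, because $(\pi_{\bi_1}B_s)^{\bi_2}$ has a density for $s>0$. Moreover, $\int\Psi_\vep^{3/2}\,\d\mu^{\bi_1}_{\vep,x_\vep}$ stays bounded. For $m=1$ this holds since $\Psi_\vep\leq1$, and for $m\geq2$ it follows from \eqref{eq:dominate} and Lemma~\ref{lem:weight} with $p=3/2$. Lemma~\ref{lem:weakN} and Theorem~\ref{thm:mapping} now give \eqref{eq:termwise}.
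\end{proof}

\section{The Green function and some limit theorems}\label{sec:tools}
We record here the standard facts used above. The first is the expansion of the Macdonald function $K_0$ at zero, and we include its proof.

\begin{lem}\label{lem:Green}
For $q>0$, as $x\to0$,
\[
G_q(x)=-\frac1{2\pi}\Big(\log\frac{\sqrt q\,|x|}{2}+\EM\Big)+o(1).
\]
\end{lem}
\begin{proof}
Put $a=\sqrt q\,|x|/2$. The substitution $u=qt$ and the symmetry $u\mapsto a^2/u$ give
\[
2\pi G_q(x)=\frac12\int_0^\infty\e^{-u-a^2/u}\,\frac{\d u}{u}=\int_a^\infty\e^{-u-a^2/u}\,\frac{\d u}{u}.
\]
Dropping the factor $\e^{-a^2/u}$ changes the last integral by at most $\int_a^\infty a^2u^{-2}\,\d u=a$. Integration by parts shows that
\[
\int_a^\infty\e^{-u}\,\frac{\d u}{u}=-\e^{-a}\log a+\int_a^\infty\e^{-u}\log u\,\d u=-\log a-\EM+o(1).\qedhere
\]
\end{proof}

The next result is the continuity theorem \cite[Section~XIII.1, Theorem~2a]{Feller}.

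\begin{thm}\label{thm:Feller}
Let $\nu_n,\nu$ be measures on $[0,\infty)$ whose Laplace transforms are finite on some interval $(a,\infty)$. If the transforms of $\nu_n$ converge pointwise on this interval to that of $\nu$, then $\nu_n([0,T])\to\nu([0,T])$ for every $T>0$ with $\nu(\{T\})=0$.
\end{thm}

The last result is \cite[Theorems~5.4 and~5.5]{Bill}, after normalizing the measures. Section~\ref{sec:two} uses only the portmanteau case, where $\Psi_n=\Psi$ is bounded.

\begin{thm}\label{thm:mapping}
Let $\nu_n\Rightarrow\nu$ be nonzero finite measures on a closed subset of a Euclidean space, and let $\Psi_n,\Psi$ be real Borel functions. Suppose that, for all $\zeta$ outside a $\nu$-null set, $\zeta_n\to\zeta$ implies $\Psi_n(\zeta_n)\to\Psi(\zeta)$. If $\sup_n\int|\Psi_n|^{3/2}\,\d\nu_n<\infty$, then $\Psi$ is $\nu$-integrable and $\int\Psi_n\,\d\nu_n\to\int\Psi\,\d\nu$.
\end{thm}

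\end{document}
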